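\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\bE}{\mathbf E}
\newcommand{\Ee}{\mathcal E}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\acc}{\operatorname{acc}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\cx}{\operatorname{cx}}
\newcommand{\Stair}{\mathit{Stair}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\title{Infinite staircases for rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bertozzi, Holm, Maw, McDuff, Mwakyoma, Pires and Weiler found infinite staircases for the one-point blowup of $\CP^2$ at the ends of the intervals blocked by certain perfect classes. We extend this to every blowup of $\CP^2$: each perfect class that satisfies one inequality gives an ascending staircase, and also a descending one if its center is not an integer. We then determine the size of the set of symplectic classes with a staircase. For every number $n\ge1$ of blowups, this set is uncountable and has Hausdorff dimension zero, although for $n\ge5$ the accumulation points are dense in $(1,\infty)$. Finally, we show that when the class is algebraic, a staircase with irrational accumulation point always comes from a finite system of perfect classes. The upper bounds also hold for convex toric domains of finite type.
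\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview of results}

The {\bf ellipsoid embedding function} of a symplectic four-manifold $X$ is
\[
c_X(v)=\inf\{\lambda \mid E(1,v)\text{ embeds symplectically in }\lambda X\},\qquad v\ge1 .
\]
It is at least the {\bf volume constraint} $V(v)=\sqrt{v/\mathrm{vol}(X)}$. We say that $X$ has a {\bf staircase} if $c_X$ has infinitely many nonsmooth points. The staircase {\bf ascends} (resp.\ {\bf descends}) if these points approach their limit from the left (resp.\ right). McDuff and Schlenk \cite{ball} discovered the first example, the ball.

Let $H=H_2(\CP^2\#n\overline{\CP}{}^2;\Z)$, with basis $L,e_1,\dots,e_n$ and canonical class $K=-3L+\sum e_i$. A {\bf target} is a symplectic blowup of $\CP^2$ at up to $n$ points, or a convex toric domain with at most $n$ negative weights. Its blowup vector or weight expansion $(b_0;b_1,\dots,b_n)$, padded by zeros, defines its {\bf class} $\om=b_0L-\sum b_ie_i$. The volume is $\om^2$, and we put $\per=-K\cdot\om$. Suppose that there are $0<x\le y$ with
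\begin{equation}\label{eq:acc}
x+y=\per,\qquad xy=\om^2 .
\end{equation}
We then write $z=\acc(\om)=y/x$, and call the target {\bf unobstructed} if $c_X(z)=V(z)=1/x$. By \cite[Theorem 1.13 and \S1.3]{AADT} (see also \cite[\S1.2]{CGMM}), a target with a staircase is unobstructed, and its nonsmooth points accumulate only at $z$. Let
\[
\Stair_n=\{\om \mid \om^2=1,\ \om\text{ is the class of a target with a staircase}\}.
\]

For the Hirzebruch surfaces $H_b$, where $n=1$, Bertozzi et al.\ \cite{BHM} constructed staircases at both ends of three sequences of blocked intervals. They conjectured that this happens for every blocked interval, and that all irrational $b$ with a staircase arise in this way. The papers \cite{MM,MMW,MPW} classified the staircases for $n=1$. The first half of the conjecture is true. The second is false, since $\Stair_1$ contains Cantor sets. For $n\ge2$ the known examples include the monotone ones \cite{AADT}, irrational polydisks \cite{Usher}, and a sequence of domains of increasing complexity \cite{CGMM}; see \cite{Mag} for the relation with almost toric fibrations. We treat all $n$ at once.

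A {\bf perfect class} with {\bf center} $p/q\ge1$ is an exceptional class $\bE=C-w(p,q)$ in a further blowup, where $C\in H$ and $w(p,q)$ is the integral weight expansion of $p/q$. It satisfies $C^2=pq-1$ and $-K\cdot C=p+q$. We also count exceptional classes in $H$ as perfect, with $(p,q)=(0,1)$.

\begin{thm}\label{thm:stair}
Let $\bE=C-w(p,q)$ be perfect, with $p>q$ and $(p+q)^2>K^2pq$. Define $\theta>1$ by
$\theta+\theta^{-1}=(p+q)^2-K^2(pq-1)-2$.
\begin{itemize}
\item[\rm(i)] The class $\om_\ell=-K+\dfrac{q\theta-p}{pq-1}\,C$ is symplectic and has an ascending staircase, which accumulates at $z_\ell=\dfrac{pq-1}{q^2-\theta^{-1}}$.
\item[\rm(ii)] If $q\ge2$, the class $\om_u=-K+\dfrac{p\theta-q}{pq-1}\,C$ is symplectic and has a descending staircase, which accumulates at $z_u=\dfrac{p^2-\theta^{-1}}{pq-1}$.
\end{itemize}
\end{thm}

With $n=1$, $C=5(j+3)L-(j+4)e_1$ and $p/q=(12j+35)/(2j+6)$, part (ii) gives the existence of the staircases in \cite[Theorem 2]{BHM}. With $C=L$ and $p/q=2$, part (i) gives a staircase for a blowup by $n$ equal balls, for every $n\ge5$. When $n=5$ the class is $(\frac{5+\sqrt5}2;1^{\times5})$ and the accumulation point is the golden ratio.

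Our second result measures $\Stair_n$. Call $\om$ {\bf special} if, after Cremona moves and scaling, it equals $(v+2;v,1,1,1,1,0,\dots,0)$ for some $v\ge1$. This requires $n\ge5$, and then $\acc(\om)=v$.

\begin{thm}\label{thm:size}
For every $n\ge1$, the set $\Stair_n$ is uncountable and has Hausdorff dimension zero. More precisely:
\begin{itemize}
\item[\rm(i)] Every neighborhood of a class $\om_\ell$ in Theorem~\ref{thm:stair} contains symplectic classes with ascending staircases at uncountably many different points. If $n\ge5$, every open interval in $(1,\infty)$ contains uncountably many such points.
\item[\rm(ii)] The unobstructed classes with $\om^2=1$ that are not special form a set of Hausdorff dimension zero. Special classes are unobstructed, and have no staircase when $\acc(\om)$ is irrational.
\end{itemize}
\end{thm}

For $n=1$, Theorem~\ref{thm:stair} and the uncountability of $\Stair_1$ are contained in \cite{MM,MMW}. The dimension bound rests on the following fact, which replaces the periodicity of the continued fractions in \cite{BHM}. Let $\cx_z(\ell)$ be the number of distinct words formed by $\ell$ consecutive partial quotients of $z$.

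\begin{thm}\label{thm:cx}
Let $\om$ be unobstructed and not special, with $z=\acc(\om)$ irrational. There is a constant $c(\om)$ such that
$\cx_z(\ell)\le 36(n+9)\,\ell+c(\om)$ for all $\ell$. In particular, $z$ has bounded partial quotients.
\end{thm}

Linear growth is optimal: Theorem~\ref{thm:size} gives nonperiodic examples, and these have $\cx_z(\ell)>\ell$.

Our last result is a converse to Theorem~\ref{thm:stair}. Call $\om$ {\bf principal} if \eqref{eq:acc} has a solution and, after scaling,
\begin{equation}\label{eq:princ}
\om=-K+\sum_j t_jC_j,\qquad t_j>0,\qquad \om\cdot C_j=\min(p_jx,q_jy),
\end{equation}
for a finite, possibly empty, set of perfect classes $\bE_j=C_j-w(p_j,q_j)$.

\begin{thm}\label{thm:alg}
Let $X$ be a target whose class $\om$ has algebraic coordinates, is not special, and has $z=\acc(\om)$ irrational. Then $X$ is unobstructed if and only if $\om$ is principal. In that case, $X$ has an ascending staircase if and only if no center $p_j/q_j$ lies in $(0,z)$.
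\end{thm}

In particular, if $b$ is an algebraic irrational and $H_b$ has a staircase, then the obstruction from a perfect class passes through the accumulation point, as predicted in \cite{BHM}.

\begin{rmk}
We do not parametrize all of $\Stair_n$ explicitly, as \cite{MMW} does for $n=1$. Nor do we decide which principal classes have descending staircases, beyond Theorem~\ref{thm:stair}(ii). About rational accumulation points we use only that they force $\om$ to be a multiple of an integral class.\hfill$\Diamond$
\end{rmk}

\subsection{Organization of the paper}

In \S\ref{sec:obstr} we turn the embedding problem into a question about nef classes, by blowing up the node of an anticanonical curve. This device goes back to Orevkov \cite{Or}; see also \cite{DHKRS,McSi}. In \S\ref{sec:stairs} we construct the staircases. In \S\ref{sec:cf} we prove Theorem~\ref{thm:cx} and the dimension bound by comparing two triangulations of one polygon. Such triangulations, or zero continued fractions, are used for Wahl singularities by Urz\'ua and Z\'u\~niga \cite{UZ}. The passage from low complexity to dimension zero is modelled on Birman and Series \cite{BS}. Theorem~\ref{thm:alg} is proved in \S\ref{sec:alg}.

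\section{Embedding obstructions from exceptional spheres}\label{sec:obstr}

\subsection{The role of exceptional spheres}

The {\bf weight sequence} $w(x,y)$ is symmetric in $x,y$, is empty if $x=0$, and equals $(x,w(x,y-x))$ if $0<x\le y$. Its entries depend continuously on $(x,y)$, and their squares sum to $xy$. For coprime $p,q$ the entries of $w(p,q)$ sum to $p+q-1$. We identify a sequence $m$ with the class $\sum m_iE_i$, where the $E_i$ come from further blowups, and we put $\langle m,m'\rangle=\sum m_im_i'$. Removing first weights and using induction gives
\begin{equation}\label{eq:min}
\langle w(p,q),w(x,y)\rangle\ge\min(px,qy),
\end{equation}
with equality if $p/q$ is an intermediate convergent of $y/x$ (see \S\ref{ss:cycle}). Distinct exceptional classes intersect nonnegatively. Hence distinct perfect classes satisfy
\begin{equation}\label{eq:pos}
C\cdot C'\ge\min(pq',p'q).
\end{equation}

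The class of a target has $\om^2>0$ and $\om\cdot L>0$, and is nonnegative on exceptional classes. If it is positive on them, it is symplectic \cite{LL}. By \cite{Mc,LL,CG}, the function $c_X$ is continuous and nondecreasing, and
\[
c_X(v)=\max\Bigl\{V(v),\ \sup_{\bE}\mu_{\bE}(v)\Bigr\},\qquad \mu_{\bE}(v)=\frac{\langle m,w(1,v)\rangle}{\om\cdot C},
\]
where $\bE=C-m$ runs over the exceptional classes with $m\ge0$, $m\neq0$. So if $xy\le\om^2$, then $c_X(y/x)\le1/x$ exactly when
\[
\al=\om-w(x,y)
\]
is nonnegative on all exceptional classes.

The form is negative definite on $\om^\perp$. So only finitely many $C\in H$ have both $\om\cdot C$ and $C^2$ bounded, a fact we use repeatedly. By Cauchy--Schwarz, $\mu_{\bE}^2\le V^2\om^2(C^2+1)/(\om\cdot C)^2$. This has two consequences.
\begin{itemize}
\item[(a)] If $\mu_{\bE}>V$ somewhere, the component of $C$ orthogonal to $\om$ has norm less than $1$.
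\item[(b)] Where $c_X>V$, it is locally the maximum of finitely many $\mu_{\bE}$, and so is piecewise linear.
\end{itemize}

\subsection{Anticanonical cycles}\label{ss:cycle}

Let $Y_0$ be the blowup of $\CP^2$ at $n$ very general points of a nodal cubic, so that $H=\operatorname{Pic}Y_0$. The proper transform $D$ of the cubic has class $-K$. It meets every other curve, since a curve disjoint from $D$ would give a relation between the $n$ points and the line class in the Picard group of the cubic.

Given any $0<x\le y$, write $y/x=[a_0;a_1,\dots]$. Put $x_{-1}=y$, $x_0=x$ and $x_{r+1}=x_{r-1}-a_rx_r$. Then $w(x,y)=(x_0^{\times a_0},x_1^{\times a_1},\dots)$ and $x_{r+2}<x_r/2$. Let $k_r=a_0+\dots+a_r$ and $k_{-1}=0$. The indices $k_{r-1}<i\le k_r$ form the $r$th {\bf block}. For these $i$, the fractions $p_i/q_i=[a_0;\dots,a_{r-1},i-k_{r-1}]$ are the {\bf intermediate convergents}.

Choose coordinates at the node in which $D$ is the union of the axes, and perform the toric blowups along the rays $(p_1,q_1),(p_2,q_2),\dots$. After $k$ of them we get a surface $Y_k$ with an anticanonical cycle $D_0+\dots+D_k$. Here $D_0$ is the proper transform of $D$, and $D_i$ and $E_i$ are the proper and total transforms of the $i$th exceptional curve. The even blocks follow $D_0$ in order on one side of the cycle, and the odd blocks on the other. Put $P_r=D_{k_{r-1}}$ for $r\ge1$. Omitting all $E_i$ with $i>k$, we have
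\begin{equation}\label{eq:D}
D_0=-K-2E_1-E_2-\dots-E_{a_0+1},\qquad P_r=E_{k_{r-1}}-E_{k_{r-1}+1}-\dots-E_{k_r+1},
\end{equation}
and $D_i=E_i-E_{i+1}$ for the remaining $i$.

We regard $\al$ as a class on $Y_k$ by truncating it, and call $\al\cdot\Gamma$ the {\bf area} of $\Gamma$. Then $D_i$ has nonnegative area for $i\ge1$, and $\al\cdot D_0\ge\per-x-y$. If $k=k_R$ with $R\ge1$, then
\begin{equation}\label{eq:areas}
\al\cdot D_0=\per-x-y,\quad \al\cdot P_R=x_{R+1},\quad \al\cdot P_{R+1}=x_R,\quad \al^2=\om^2-xy+x_Rx_{R+1},
\end{equation}
and the other $D_i$ have area zero.

The {\bf profile} of a class $\Gamma$ is the formal sum $\sum s_i[D_i]$ with $s_i=\Gamma\cdot D_i$. By \eqref{eq:D} we have $-w(p_i,q_i)\cdot D_j=\delta_{ij}$ for $j\ge1$. Therefore
\begin{equation}\label{eq:prof}
\Gamma=C-\sum_{i\ge1}s_i\,w(p_i,q_i)\quad\text{for some }C\in H.
\end{equation}
An irreducible curve outside the cycle meets the cycle. By adjunction, either its square is nonnegative, or it is a $(-1)$-curve with profile $[D_i]$ for some $i$. We call the latter curves {\bf interior}. Their classes are perfect with center $p_i/q_i$, where $(p_0,q_0)=(0,1)$, and their areas are $\om\cdot C-\min(p_ix,q_iy)$.

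\begin{lemm}\label{lem:nef}
Suppose that $\om\cdot L>0$, $xy\le\om^2$ and $x+y\le\per$. The following are equivalent: $\al$ is nonnegative on all exceptional classes; all interior curves have nonnegative area; $\al$ is nef on every $Y_k$.
\end{lemm}

\begin{proof}
The first condition implies the second. The $D_i$ have nonnegative area. So do curves of nonnegative square, because $\al^2\ge0$ and $\al\cdot L>0$. Thus the second condition implies the third. Exceptional classes are effective by Riemann--Roch, so the third implies the first.
\end{proof}

\subsection{Rulings of small area}

\begin{lemm}\label{lem:ruling}
Let $\beta$ be a nef real class on $Y=Y_k$, $k\ge1$, with $-K_Y\cdot\beta>0$. If $s>\beta^2/(-K_Y\cdot\beta)$, then $Y$ has a ruling whose fiber class $F$ satisfies $\beta\cdot F<3s$.
\end{lemm}

\begin{proof}
Contract $(-1)$-curves of $\beta$-degree less than $s$, pushing $\beta$ forward each time, until none remains. This gives $\pi\colon Y\to Y'$ and a nef class $\beta'$ for which $\beta+sK_Y-\pi^*(\beta'+sK_{Y'})$ is effective. Since $\beta\cdot(\beta+sK_Y)<0$, the class $\beta'+sK_{Y'}$ is not nef. By the cone theorem it is negative on a $K_{Y'}$-negative extremal curve, which cannot be a $(-1)$-curve. So either $Y'$ is ruled with fibers of degree less than $2s$, or $Y'=\CP^2$ with lines of degree less than $3s$. In the second case, use the lines through one of the blown up points.
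\end{proof}

\begin{cor}\label{cor:rat}
Let $y/x=p/q$ be rational, with $xy=\om^2$ and $h:=\per-x-y\ge0$. If $\al$ is nonnegative on all exceptional classes, then $\om$ is a multiple of an integral class, and $h\in\{0,x/q\}$.
\end{cor}

\begin{proof}
On the last surface $Y=Y_k$ we have $\al^2=0$. The areas of $D_0$ and $D_k$ are $h$ and $x/q$, and the other $D_i$ have area zero. Put $u=-K_Y\cdot\al=h+x/q$. By Lemma~\ref{lem:ruling} there is a ruling with $f=\al\cdot F<u/2$. Contract curves in fibers to reach a Hirzebruch surface. The total transforms of the contracted curves have areas $u_i\in[0,f]$, and in the resulting basis
\[
\al^2=f(u-2f)+\sum u_i(f-u_i).
\]
Hence $f=0$, and $\al$ is a multiple of $F$ by the Hodge index theorem. Since $F\cdot\sum D_i=2$, the profile of $F$ is $2[D_k]$ or $[D_0]+[D_k]$.
\end{proof}

\section{Staircases from blocking classes}\label{sec:stairs}

\subsection{Characterizing staircases}

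\begin{lemm}\label{lem:crit}
Let $X$ be unobstructed, with $x,y$ as in \eqref{eq:acc} and $z>1$.
\begin{itemize}
\item[\rm(i)] If no perfect class with center in $(0,z]$ has $\om\cdot C=px$, then $X$ has an ascending staircase.
\item[\rm(ii)] Suppose that no perfect class with center greater than $z$ has $\om\cdot C=qy$, and that $c_X(v)>(1+v)/\per$ for a sequence $v\downarrow z$. Then $X$ has a descending staircase.
\end{itemize}
\end{lemm}

\begin{proof}
Let $U(v)=\max\{V(v),(1+v)/\per\}$. It equals $V(v)$ for $v\le z$ and $(1+v)/\per$ for $v\ge z$. Suppose that $v$ is rational and $c_X(v)>U(v)$. Apply Lemma~\ref{lem:nef} to the pairs $(x',vx')$ with $1/x'\uparrow c_X(v)$. Using (b), we find a perfect class of positive center with
\begin{equation}\label{eq:live}
c_X(v)=\mu_{\bE}(v)=\min(p,qv)/(\om\cdot C).
\end{equation}
By Corollary~\ref{cor:rat}, on each compact subinterval of $(1,z)$ we have $c_X>V$ at all rationals of large denominator. So in both cases the open set $\{c_X>U\}$ accumulates at $z$ from the relevant side.

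Suppose that $c_X$ is smooth on an open interval $I$ on that side, with endpoint $z$. It is linear on each component of $I\cap\{c_X>V\}$. As $V$ is concave, no component has both ends on the volume curve. Hence $c_X$ is linear and greater than $V$ on all of $I$. By (b), one class satisfies \eqref{eq:live} at infinitely many points of $I$. So the line is horizontal or passes through the origin. It also passes through $(z,1/x)$ and lies above $V$. In case (i) it is therefore horizontal, and $p/q<z$, $\om\cdot C=px$. In case (ii) it passes through the origin, and $p/q>z$, $\om\cdot C=qy$. Both are excluded.
\end{proof}

\subsection{Principal classes}

Let $\om,x,y$ satisfy \eqref{eq:princ} and $xy=\om^2$, but for the moment allow $x+y\ne\per$. Define
\begin{equation}\label{eq:psi}
\psi(v)=1+v+\sum_jt_j\min(p_j,q_jv)-\min(vx,y),\qquad v\ge0 .
\end{equation}
This function is concave on $[0,y/x]$, increasing on $[y/x,\infty)$, and has $\psi(0)=1$. Since $\om^2=\per+\sum t_j\,\om\cdot C_j$, we have
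\begin{equation}\label{eq:psiz}
x\,\psi(y/x)=x+y-\per .
\end{equation}
For a perfect class $\bE'$ different from the $\bE_j$, the integers $\nu_j=C_j\cdot C'-\min(p_jq',p'q_j)$ are nonnegative by \eqref{eq:pos}, and
\begin{equation}\label{eq:area}
\om\cdot C'-\min(p'x,q'y)=\sum_jt_j\nu_j+q'\psi(p'/q').
\end{equation}

\begin{lemm}\label{lem:princ}
Let $\om$ be the class of a target, principal and with $z$ irrational. Then it is unobstructed, and every perfect class other than the $\bE_j$ has $\om\cdot C'>\min(p'x,q'y)$. There is an ascending staircase if and only if no $p_j/q_j$ lies in $(0,z)$.
\end{lemm}

\begin{proof}
By \eqref{eq:psiz} we have $\psi(z)=0$, so $\psi>0$ away from $z$. The inequality follows from \eqref{eq:area}, and Lemma~\ref{lem:nef} shows that $\om$ is unobstructed. If $0<p_j/q_j<z$, then $c_X(p_j/q_j)\ge p_j/(\om\cdot C_j)=c_X(z)$, so $c_X$ is constant on $[p_j/q_j,z]$. Otherwise Lemma~\ref{lem:crit}(i) applies.
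\end{proof}

\subsection{Proof of Theorem~\ref{thm:stair}}

Put $\sigma=(p+q)^2-K^2pq\ge1$ and $\tau=\sigma+K^2=(1+\theta)^2/\theta$. Then
\[
\theta+\theta^{-1}-\Bigl(\frac pq+\frac qp\Bigr)=\sigma\Bigl(1-\frac1{pq}\Bigr)>0 .
\]
So $\theta$ is well defined and irrational, and
\begin{equation}\label{eq:theta}
\theta-p/q>1-1/(pq).
\end{equation}

\step{Step 1: the classes are principal.}
For $\om=-K+tC$ we have $(\om\cdot C)^2-\om^2C^2=\tau$. Put $x=\om\cdot C/p$ and $y=\om^2/x$. Substituting $t=(px-p-q)/(pq-1)$ gives
\begin{equation}\label{eq:xy}
\frac yx=\frac{p^2-\tau/x^2}{pq-1},\qquad h:=\per-x-y=\frac{x-\tau+\tau/x}{pq-1}.
\end{equation}
At $x=1+\theta$ we get $h=0$, $\om=\om_u$ and $y/x=z_u>p/q$. Exchanging $(p,x)$ with $(q,y)$, the value $y=1+\theta$ gives $h=0$, $\om=\om_\ell$ and $y/x=z_\ell$. Here $1\le p/q-1/q^2<z_\ell<p/q$, because $\theta>p/q$. So both classes are principal, with the single perfect class $\bE$.

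In both cases $t>0$, $\om^2>0$ and $\om\cdot L>0$. By \eqref{eq:pos}, $\om$ is at least $1$ on every exceptional class in $H$, so it is symplectic. Lemma~\ref{lem:princ} now proves (i). It also shows that $\om_u$ is unobstructed and satisfies the first hypothesis of Lemma~\ref{lem:crit}(ii).

\step{Step 2: perfect classes to the right of $z=z_u$.}
Let $z'>z$ be a convergent of $z$ with large denominator $N$. Both functions of $x$ in \eqref{eq:xy} have positive derivative at $1+\theta$. So there is $t'>t$ whose associated data satisfy $y'/x'=z'$ and $0<h'=O(N^{-2})$. Let $\psi'$ be the function \eqref{eq:psi} for these data.

As $h'\notin\{0,x'/N\}$, Corollary~\ref{cor:rat} and Lemma~\ref{lem:nef} give an interior curve $\bE'\ne\bE$ of negative area for these data. Its center $v=p'/q'$ has $q'\le N$. By \eqref{eq:area}, $t'\nu+q'\psi'(v)<0$. The minimum of $\psi'$ is $\psi'(z')=-h'/x'$, so $t'\nu=O(1/N)$. Hence $\nu=0$ and $\psi'(v)<0$. Since $\psi(z)=0$,
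\[
\psi'(z)=(t'-t)\bigl(p-z(pq-1)/p\bigr)>0 .
\]
By concavity $\psi'>0$ on $[0,z]$. Therefore $z<v<z'+h'/x'$, and $v\to z$ as $N\to\infty$.

\step{Step 3: these classes lie above the line.}
Return to $\om=\om_u$. From $\nu=0$ we get $\om\cdot C'=p'+q'+tpq'$, and $\psi(z)=0$ says that $1+z+tp=y$. Hence
\[
c_X(v)\ge\frac{p'}{\om\cdot C'}=\frac v{y+v-z}.
\]
This exceeds $(1+v)/(x+y)$ exactly when $(v-z)(x-1-v)>0$, that is, when $v<\theta$. If $q\ge2$, then $z-p/q<p/(q(pq-1))\le3/10$, while $\theta-p/q>5/6$ by \eqref{eq:theta}. So $z<\theta$, and Lemma~\ref{lem:crit}(ii) applies. \qed

\subsection{The special classes}\label{ss:special}

Let $n\ge5$, $A=L-e_1$ and $B=2L-e_2-e_3-e_4-e_5$. These are classes of conic bundles, so they are nonnegative on exceptional classes. Up to Cremona moves, the special classes are $\om=\frac12(yA+xB)$, and for them \eqref{eq:acc} holds.

\begin{lemm}\label{lem:special}
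If $n\ge5$, every rational $p/q\ge1$ is the center of a perfect class. Special classes are unobstructed, and have no staircase if $z$ is irrational.
\end{lemm}

\begin{proof}
We use two compositions of Cremona moves. The first is the reflection in $L-e_2-e_3-e_4$, followed by the exchange of $e_1$ and $e_5$. It interchanges $A$ and $B$. The second uses a new exceptional class $E$. It is the reflection in $L-e_1-e_2-E$, followed by the exchange of $e_2$ and $E$. It sends $C\in H$ with $(B\cdot C,A\cdot C)=(p,q)$ to $C'-qE$, where $(B\cdot C',A\cdot C')=(p+q,q)$. It fixes $A$ and sends $B$ to $A+B-2E$.

Together these moves run the Euclidean algorithm backwards. Starting from $e_2$, which has $(p,q)=(1,0)$, they produce a perfect class with any given center. They also show that every truncation of $yA+xB-2w(x,y)$ is equivalent to a nonnegative combination of $A$ and $B$. So special classes are unobstructed.

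Let $z$ be irrational. The class $A-E_1$ gives $c_X\ge1/x$, so $c_X$ is constant on $[1,z]$. The class $a_0A+B-2(E_1+\dots+E_{a_0})-E_{a_0+1}$ is equivalent to $B-E_1$, and so is exceptional. On $[z,a_0+1]$ its obstruction is $(v+a_0)/(x(z+a_0))$. For any exceptional class $\bE=C-m$, put $i=A\cdot C$ and $j=B\cdot C$. Since $\frac12(vA+B)$ is unobstructed,
\[
\mu_{\bE}(v)\le\frac{vi+j}{x(zi+j)} .
\]
So $\bE$ can exceed the previous obstruction on $[z,a_0+1]$ only if $j<a_0i$. If it also exceeds $V$, then $|j-zi|$ is bounded by (a), because $(B-zA)\cdot\om=0$. This bounds $i$ and $j$, and so leaves finitely many classes. Thus $c_X$ has finitely many nonsmooth points near $z$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:size}(i)}

Let $T_0$ be the set of all classes $\om_\ell$, scaled to have square $1$. It is nonempty: the perfect class $3L-2e_1-w(6,1)$ of \cite{BHM} satisfies the hypothesis of Theorem~\ref{thm:stair} for all $n\ge1$. Let $T$ be the closure of $T_0$ in the open set of symplectic classes of square $1$. It is a Baire space, and all its points are unobstructed.

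We claim that each $\om=\om_\ell(\bE)$ is a limit of points of $T_0$ with smaller accumulation point. Take rationals $v\uparrow z$ with $c_X(v)>V(v)$, and perfect classes $\bE'$ satisfying \eqref{eq:live}. Their centers are less than $z$, since otherwise $c_X(v)\le v/y<V(v)$. Each of them has $p'/(\om\cdot C')<1/x$ by Lemma~\ref{lem:princ}, so infinitely many occur. By (a), the direction of $C'$ tends to that of $\om$. Hence
\[
(p'+q')^2/(p'q')\to\per^2/\om^2>\max(4,K^2),
\]
where we use $z>1$ and $\per^2-K^2\om^2=t^2\tau$. So Theorem~\ref{thm:stair} applies to $\bE'$, with $\theta'$ of order $q'^2$. The coefficient of $C'$ in $\om_\ell(\bE')$ then tends to infinity, and the direction of $\om_\ell(\bE')$ tends to that of $\om$. As $z_\ell(\bE')<p'/q'<z$, the claim follows.

Thus the level sets of $\acc$ are nowhere dense in $T$. For each perfect class $\bE'$ of positive center, the conditions $p'/q'\le z$ and $\om\cdot C'=p'x$ define a closed subset of $T$. It misses $T_0$ by Lemma~\ref{lem:princ}, so it is nowhere dense. By Lemma~\ref{lem:crit}(i), a residual subset of $T$ has ascending staircases. On its intersection with a nonempty open subset of $T$, the function $\acc$ takes uncountably many values.

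If $n\ge5$, then $K^2\le4$. By Lemma~\ref{lem:special}, Theorem~\ref{thm:stair} applies with every center $p/q>1$. Since $|z_\ell-p/q|<q^{-2}$, the points $z_\ell$ are dense. \qed

\section{The continued fraction of the accumulation point}\label{sec:cf}

In this section $\om$ is unobstructed, $x,y$ satisfy \eqref{eq:acc}, and $z$ is irrational.

\subsection{A second triangulation}\label{ss:tri}

Fix a large $R$, and let $k=k_R$ and $Y=Y_k$. By \eqref{eq:areas}, $\al^2=x_Rx_{R+1}$ and $-K_Y\cdot\al=x_R+x_{R+1}$. So Lemma~\ref{lem:ruling} gives a ruling with $\al\cdot F<3x_R$. Contract $(-1)$-curves in fibers until a Hirzebruch surface $\F_d$ is reached. The total transforms $\Ee$ of the $n+k-1$ contracted curves are pairwise orthogonal, and
\begin{equation}\label{eq:small}
\Ee^2=-1,\qquad 0\le\al\cdot\Ee\le3x_R .
\end{equation}

At every stage the image of the cycle is an anticanonical cycle, and the contracted curve is either a component of it or meets it once. On $\F_d$ the cycle has at most four components, as it has degree two on fibers. So at least $k-3$ contractions are of the first kind, and at most $n+2$ are of the second.

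Regard $D_0,\dots,D_k$, in their cyclic order, as the vertices of a convex polygon $\Pi$. Each of the first $k-3$ contractions of the first kind cuts off a triangle, formed by the contracted component and its two current neighbors. The profile of the corresponding $\Ee$ is $-1$ at that component, $+1$ at the two neighbors, and $0$ elsewhere. A quadrilateral remains. Adding one of its diagonals, we obtain a triangulation of $\Pi$.

Call a vertex {\bf exceptional} if it is $D_0$ or $D_k$, or a vertex of the quadrilateral, or is met by a contraction of the second kind. There are at most $n+8$ of these. Any other $D_i$ is contracted, so $-D_i^2=\sum_{\Ee}(\Ee\cdot D_i)^2$. Therefore
\begin{equation}\label{eq:val}
\text{a nonexceptional vertex $D_i$ lies in exactly $-D_i^2\ge2$ triangles.}
\end{equation}

A {\bf pivot} is a vertex with $D_i^2\le-3$; its {\bf size} is $-D_i^2-2$. A {\bf gap} is the path in $\partial\Pi$ between two consecutive pivots; its size is its number of sides. Pivots and gaps alternate around $\partial\Pi$, and we call both of them {\bf slots}.

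\begin{lemm}\label{lem:match}
There is an involution $\iota$, defined on all but at most $36(n+8)$ slots, with these properties.
\begin{itemize}
\item[\rm(i)] It exchanges pivots with gaps of the same size, and never exchanges adjacent slots.
\item[\rm(ii)] If it is defined on two adjacent slots, it sends them to adjacent slots, in the opposite cyclic order.
\item[\rm(iii)] If $\iota$ is defined on a gap $G$, then each side $D_iD_j$ of $G$ determines a class $\Ee$ with profile $[\iota G]\pm([D_i]-[D_j])$. Different sides give different classes.
\end{itemize}
\end{lemm}

\begin{proof}
An ear is a triangle with two sides on $\partial\Pi$. By \eqref{eq:val} its tip is exceptional, so there are at most $n+8$ ears. The number of triangles with no side on $\partial\Pi$ is two less than the number of ears. Mark the exceptional vertices, and all vertices of these two kinds of triangles. At most $M=6(n+8)$ vertices are marked. A triangle at an unmarked vertex comes from a contraction and has exactly one side on $\partial\Pi$, its base. We call the opposite vertex its apex.

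Let $P$ be an unmarked pivot of size $a$. It lies in a fan of $a+2$ triangles. The first and last have their bases at $P$. The other $a$ have apex $P$, and their bases form a path $u_0\dots u_a$. Suppose that no $u_i$ is marked. The vertices $u_1,\dots,u_{a-1}$ lie in two triangles each. The vertices $u_0$ and $u_a$ are the apexes of the first and last triangles, so they lie in at least three. By \eqref{eq:val}, the path is a gap $G$ of size $a$. We let $\iota$ exchange $P$ and $G$.

Each marked vertex lies on two sides of $\Pi$, and each side lies in one triangle. So $\iota$ is undefined on at most $3M$ pivots, and hence on at most $3M$ gaps. Property (i) is clear. If $\iota$ is defined on $P$ and on a gap adjacent to $P$, then it sends that gap to the apex of the first or last triangle at $P$. This apex is an end of $\iota P$, and (ii) follows. For (iii), take the class of the triangle based on the given side. The side opposite its contracted vertex is a diagonal of $\Pi$, so the contracted vertex is not the apex.
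\end{proof}

The original blowups have the same structure. For $2\le r\le R-2$, equation \eqref{eq:D} shows that $P_r$ is a pivot of size $a_r$, and that the path $G_r$ from $P_{r-1}$ to $P_{r+1}$ is a gap of size $a_r$. Each side $D_iD_j$ of $G_r$ determines a class in the $r$th block of $E_1,E_2,\dots$. This class has area $x_r$ and profile $[P_r]\pm([D_i]-[D_j])$.

\subsection{Proof of Theorem~\ref{thm:cx}}

Fix $\ell\ge4$.

\step{Step 1: windows.}
Call the slots $P_r,G_r$ with $2\le r\le R-2$ standard, of index $r$. They fill two arcs, $G_2,P_3,G_4,\dots$ and $P_2,G_3,P_4,\dots$. Label the slot of index $r$ by $r$ on the first arc and by $-r$ on the second. The other pivots are among $D_0,P_1,P_{R-1},P_R$, so at most eight slots are not standard.

Let $\iota_1$ be the map $s\mapsto-s$, which exchanges $P_r$ and $G_r$. Let $\iota_2$ be the restriction of $\iota$ to the standard slots whose images are standard. It is undefined on at most $N=36(n+9)$ standard slots. On an interval of labels where it is defined, each $\iota_j$ is a reflection $s\mapsto\mathrm{const}-s$ that preserves sizes. Neither maps an interval to itself; for $\iota_2$ this is Lemma~\ref{lem:match}(i).

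A {\bf window} is a set of $\ell$ consecutive labels, and its word is its sequence of sizes. Join each window to its images under $\iota_1$ and, when this is defined on the whole window, $\iota_2$. The resulting graph is a union of paths and cycles. All windows in a component have the same word, up to reversal. At the ends of paths $\iota_2$ is undefined, so there are at most $N\ell/2$ paths. They carry at most $N\ell$ words. It remains to study the cycles.

\step{Step 2: the windows in a cycle are disjoint.}
Group these windows into clusters by the equivalence relation that overlapping generates. The union of a cluster is an interval, and each $\iota_j$ maps clusters to clusters by reflections. Let $J$ be a window of the cycle, and $g$ an alternating word in $\iota_1,\iota_2$ such that $gJ$ meets $J$. Then $g$ preserves the interval of the cluster of $J$. If $g$ had odd length, it would be conjugate to some $\iota_j$, which would then preserve an interval. So $g$ is a translation, and hence is the identity on this interval.

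It follows that the windows are disjoint, and that the orbit of a slot in one of them meets each of them exactly once.

\step{Step 3: null classes.}
Let $r$ be the least index that occurs in the cycle, and assume that
\begin{equation}\label{eq:Rr}
9Rx_R\le x_{r+1}.
\end{equation}
Let $\rho\in\{r,r+1\}$. List the indices in the orbit of $P_\rho$ as $\rho=\rho_1,\dots,\rho_m$, so that $\iota_2G_{\rho_j}=P_{\rho_{j+1}}$ and $\rho_{m+1}=\rho$. By Step 2, the orbits for $r$ and $r+1$ are disjoint, and the $j$th smallest index after $\rho$ is at least $\rho+4j$. Hence $\sum_{j\ge2}x_{\rho_j}\le x_\rho/3$.

Choose one side of each $G_{\rho_j}$. Let $E^j$ and $\Ee^j$ be the classes that it determines in the original blowups and in Lemma~\ref{lem:match}(iii). There is a sign $\eta_j$ such that $E^j-\eta_j\Ee^j$ has profile $[P_{\rho_j}]-\eta_j[P_{\rho_{j+1}}]$. Put $\eps_1=1$, $\eps_{j+1}=\eps_j\eta_j$, and
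\[
\sigma_\rho=\sum_{j=1}^m\eps_jE^j,\qquad \sigma'_\rho=\sum_{j=1}^m\eps_{j+1}\Ee^j,\qquad \delta_\rho=\sigma_\rho-\sigma'_\rho .
\]
The profile of $\delta_\rho$ telescopes to $(1-\eps_{m+1})[P_\rho]$. By \eqref{eq:prof}, $\delta_\rho$ is orthogonal to all $E_i$ in blocks $\rho$ and higher, so $\delta_\rho\cdot\sigma_\rho=0$. Since $(\sigma_\rho-\delta_\rho)^2=\sigma_\rho'^2=-m=\sigma_\rho^2$, we get $\delta_\rho^2=0$. By \eqref{eq:small} and \eqref{eq:Rr}, $|\al\cdot\delta_\rho-x_\rho|\le2x_\rho/3$. Thus
\begin{equation}\label{eq:delta}
\delta_\rho^2=0,\qquad 0<\al\cdot\delta_\rho<2x_\rho .
\end{equation}

If $\eps_{m+1}=1$, then $\delta_\rho\in H$. Only finitely many null classes in $H$ have area in $(0,1]$, so \eqref{eq:delta} is impossible once $r$ is large. For large $r$, therefore, $\delta_r$ and $\delta_{r+1}$ have profiles $2[P_r]$ and $2[P_{r+1}]$. Because the two orbits are disjoint, $\sigma_r\cdot\sigma_{r+1}=\sigma'_r\cdot\sigma'_{r+1}=0$. Together with \eqref{eq:prof}, this gives
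\[
\delta_r\cdot\delta_{r+1}=\sigma_r\cdot\delta_{r+1}+\delta_r\cdot\sigma_{r+1}=2+0 .
\]

Let $p/q$ and $p'/q'$ be the consecutive convergents belonging to $P_r$ and $P_{r+1}$. Since $|pq'-p'q|=1$, there are $A,B\in H$ with
\[
\delta_r=pA+qB-2w(p,q),\qquad \delta_{r+1}=p'A+q'B-2w(p',q').
\]
By the equality case of \eqref{eq:min}, the intersection numbers just found say that $(p,q)\mapsto pA+qB$ carries the form $4pq$ to the intersection form. The profiles give the degrees against $K$. Thus
\begin{equation}\label{eq:AB}
A^2=B^2=0,\qquad A\cdot B=-K\cdot A=-K\cdot B=2 .
\end{equation}
Moreover, \eqref{eq:delta} gives $p\,\om\cdot A+q\,\om\cdot B=2\min(px,qy)+O(x_r)$.

\step{Step 4: cycles with large $r$ force $\om$ to be special.}
Suppose that cycles satisfying \eqref{eq:Rr} occur with $r$ arbitrarily large, for any choices of $\ell$ and $R$. By \eqref{eq:AB}, $A$ and $B$ lie in the same half of the light cone. So the last estimate shows that $\om\cdot A$ and $\om\cdot B$ are positive and bounded. One pair $(A,B)$ therefore occurs infinitely often, and in the limit $\om\cdot(yA+xB)=2xy$. The class $\om'=\frac12(yA+xB)$ then satisfies $\om'^2=\om\cdot\om'=\om^2$. Hence $\om=\om'$.

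We claim that $A$ is nef on $Y_0$. Both $A$ and $A-E_1$ are effective by Riemann--Roch. A curve $\Gamma$ with $A\cdot\Gamma<0$ is not $D$. So it is a $(-1)$-curve that misses the node, and on $Y_1$ it is a component of a divisor in class $A-E_1$. This divisor has area $\om\cdot A-x=0$, and $\al$ is nef. Thus $yA\cdot\Gamma+xB\cdot\Gamma=0$, contradicting the irrationality of $z$.

So $A$ defines a ruling of $Y_0$. Every curve other than $D$ has square at least $-1$, so each singular fiber consists of two $(-1)$-curves. Their $B$-degrees add up to $2$, and are nonnegative because their areas are. By \eqref{eq:AB}, exactly four singular fibers have $B$-degrees $(1,1)$. In each singular fiber contract a component of $B$-degree at most $1$. The result is $\F_0$ or $\F_1$, and by changing one choice we may assume that it is $\F_1$. This gives a new blowdown to $\CP^2$, whose basis is related to the old one by Cremona moves \cite{Na}. In it, $A$ and $B$ are as in \S\ref{ss:special}. So $\om$ is special.

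\step{Step 5: conclusion.}
Since $\om$ is not special, there is $r_0=r_0(\om)\ge2$ such that every cycle satisfying \eqref{eq:Rr} has $r\le r_0$. Given finitely many words in the continued fraction of $z$, choose $R$ so large that they all occur before position $R-2$ and that \eqref{eq:Rr} holds at their starting positions. Each word is carried by a path, or agrees up to reversal with a word starting at a position at most $r_0$. Hence $\cx_z(\ell)\le N\ell+2r_0+2$ for $\ell\ge4$. For smaller $\ell$ use $\cx_z(\ell)\le\cx_z(4)$. \qed

\subsection{Proof of Theorem~\ref{thm:size}(ii)}\label{ss:dim}

The statements about special classes are in Lemma~\ref{lem:special}. By Corollary~\ref{cor:rat}, only countably many unobstructed classes with $\om^2=1$ have $z$ rational. Let $\mathcal U(M)$ be the set of unobstructed classes with $z$ irrational and
\[
\om^2=1,\qquad \om\cdot L\le M,\qquad a_r\le M\ \text{ for all }r,\qquad \cx_z(\ell)\le M\ell\ \text{ for all }\ell.
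\]
By Theorem~\ref{thm:cx} it suffices to show that each $\mathcal U(M)$ has dimension zero. It lies in a compact part of the hyperbolic space $\{\om^2=1,\ \om\cdot L>0\}$.

For $\om\in\mathcal U(M)$ and large $R$, write the fiber class of \S\ref{ss:tri} as $F=C-m$. Then $C^2=\langle m,m\rangle$, and by Cauchy--Schwarz
\[
\om\cdot C-\sqrt{C^2}\le\al\cdot F<3x_R\le3\cdot2^{-(R-1)/2}.
\]
If $m=0$, then $C$ is null and $\om\cdot C\ge1/(2M)$, which is impossible for large $R$. So $C^2\ge1$, and $\om$ is within hyperbolic distance $3\cdot2^{-R/4}$ of $C/\sqrt{C^2}$. It is now enough to show that only $e^{o(R)}$ classes $C$ occur.

First, there are $e^{o(R)}$ possibilities for $(a_0,\dots,a_R)$. Indeed, for fixed $\ell$ there are at most $2^{M^\ell}$ choices for the set of words of length $\ell$, and then at most $(M\ell)^{R/\ell+2}$ sequences. Fix one. This fixes $Y$, and $k\le M(R+1)$.

Let $S$ be the pullback of a section of $\F_d$ with $S^2=d$. If $d\ge2$, the negative section comes from a component of the cycle. So $d$ is bounded in terms of $M$ and $n$. The classes $F$, $S$ and $\Ee$ form a basis of $\operatorname{Pic}Y$. Call $d$, together with the collection of their profiles, the type of the contraction. The number of types is polynomial in $k$, for the following reasons.
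\begin{itemize}
\item The profiles of $F$ and $S$ are nonnegative, with sums $2$ and $d+2$.
\item A triangulation is determined by the number of triangles at each vertex, as one sees by removing ears. By \eqref{eq:val} these numbers are known, except at $n+8$ or fewer vertices. The triangulation and the quadrilateral determine the profiles of $k-3$ classes $\Ee$.
\item Each of the other $n+2$ profiles has at most three nonzero entries, all in $\{-1,1,2\}$.
\end{itemize}

Two contractions of the same type are related by an isometry of $\operatorname{Pic}Y$ that fixes every $D_i$, and hence every $E_i$. So their classes $C$ lie in one orbit of the integral orthogonal group of $H$. This group acts properly on hyperbolic space, so an orbit has a bounded number of points in a given compact set. The count follows.

Thus $\mathcal U(M)$ has dimension zero. Since $\Stair_n$ consists of unobstructed classes, of which only countably many are special, it too has dimension zero. \qed

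\section{Algebraic classes}\label{sec:alg}

We use Schmidt's subspace theorem \cite{Sch}. It says that if $L_1,\dots,L_s$ are independent linear forms on $\R^s$ with algebraic coefficients, and $\eps>0$, then the integral solutions of $|L_1(u)\cdots L_s(u)|\le\|u\|^{-\eps}$ lie in finitely many proper rational subspaces.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
By Lemma~\ref{lem:princ}, we need only show that an unobstructed $\om$ is principal. The numbers $x,y$ are algebraic, and the $a_r$ are bounded by Theorem~\ref{thm:cx}. Implied constants below depend only on $\om$.

On $Y=Y_{k_R}$ the class $\al$ is nef and big, so the curves of area zero are linearly independent. As $k_R-1$ of them lie in the cycle, at most $n+1$ are interior. Hence, over all $R$, there are finitely many interior curves $\bE_j=C_j-w(p_j,q_j)$ of area zero. Choose $i_0$ so that no $D_i$ with $i>i_0$ meets $D_0$ or any $\bE_j$. These $D_i$ form an arc $\mathcal A$ of the cycle.

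\step{Step 1: small classes.}
Take the ruling of \S\ref{ss:tri}. The horizontal part of the cycle is a bisection or a pair of sections. The rest forms one or two chains, each lying in its own fiber, and the ends of a chain have multiplicity one in that fiber. A fiber can be contracted onto any component of multiplicity one. So we may choose $Y\to\F_d$ so that one end of each chain survives. The contracted curves outside the cycle are disjoint interior curves, which we denote by $\Gamma$. There are two cases.
\begin{itemize}
\item[(A)] There are two chains. Then contracting only the curves $\Gamma$ gives a toric surface, whose boundary is the image of the cycle.
\item[(B)] There is one chain. Then the surviving components are two or three consecutive ones, and they support the profiles of $F$ and $S$.
\end{itemize}
As in \S\ref{ss:dim}, $d$ is bounded. From $-K_Y=2S+(2-d)F-\sum\Ee$ and \eqref{eq:small}, we get $\al\cdot S=O(Rx_R)$.

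Call the curves $\Gamma$ of positive area {\bf small}, and in case (B) call $F$ and $S$ small as well. A small class has bounded square and positive area $O(Rx_R)$. Its profile $\sum s_i[D_i]$ is bounded, nonnegative, and supported on at most three consecutive components. Only finitely many such classes of area at most $1$ are supported in a given range of indices. So the indices in the support tend to infinity with $R$, uniformly. In particular, for large $R$ the support lies in $\mathcal A$.

\step{Step 2: a linear relation.}
To a small class attach $u=(C,p,q)\in H\oplus\Z^2$, with $C$ as in \eqref{eq:prof} and $(p,q)=\sum s_i(p_i,q_i)$. Put
\[
L_1=px-qy,\qquad L_2=\om\cdot C-px,\qquad \xi=(\om,y,x).
\]
Both forms vanish at $\xi$. Since the $a_r$ are bounded, we have $|p_ix-q_iy|=O(1/q_i)$ and $Rx_R=O(q^{-1}\log q)$. With \eqref{eq:min}, this gives
\[
L_1(u)=O(q^{-1}),\qquad L_2(u)=O(q^{-1}\log q),\qquad C^2=pq+O(1).
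\]
It follows that $(\om\cdot C)^2/\om^2-C^2=O(\log q)$. Hence $u-(q/x)\xi=O(\log q)$.

Given an infinite set of these vectors, let $Z$ be a minimal rational subspace that contains infinitely many of them. Then $\xi\in Z\otimes\R$. Suppose that $L_1,L_2$ are independent on $Z$. Extend them to a basis of the forms on $Z$ that vanish at $\xi$, with algebraic coefficients, and add the form $q$. The product of these forms is $O(q^{-1/2})$ on our vectors. The subspace theorem then contradicts the minimality of $Z$.

So $L_1$ and $L_2$ are dependent on $Z$. Now $Z$ contains the smallest rational subspace $Z_\xi$ whose real span contains $\xi$, and $L_1\ne0$ on $Z_\xi$ because $z$ is irrational. Hence $L_2=\rho L_1$ on $Z$, where $\rho$ is determined by $Z_\xi$. Therefore this one relation holds for all but finitely many $u$. We conclude that there are real numbers $\kappa_1,\kappa_2$ such that, for large $R$, every small class satisfies
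\begin{equation}\label{eq:lin}
\om\cdot C=\kappa_1p+\kappa_2q .
\end{equation}

\step{Step 3: $\om$ lies in the span of $K$ and the $C_j$.}
Fix a large $R$, and let
\[
\beta=\om-\sum_{i\ge1}(\kappa_1p_i+\kappa_2q_i)D_i\in\operatorname{Pic}Y\otimes\R .
\]
By \eqref{eq:lin}, $\beta$ is orthogonal to all small classes. These include every $\Gamma$ that meets $\mathcal A$. It is also orthogonal to every $D_i$ in $\mathcal A$, by the toric relation between the ray $(p_i,q_i)$ and its two neighbors.

We can write $\beta=\sum b_iD_i+\sum c_\Gamma\Gamma$, with $b_i=0$ at two adjacent components of $\mathcal A$. In case (A), this holds because the Picard group of a toric surface is spanned by its boundary curves with two adjacent ones omitted. In case (B), it holds because $\beta$ is orthogonal to $F$ and $S$, and so is a combination of contracted curves.

If $\Gamma$ meets $D_i\in\mathcal A$, then $\beta\cdot\Gamma=0$ gives $c_\Gamma=b_i$. The equation $\beta\cdot D_i=0$ is then a three-term recursion for the $b_i$ along $\mathcal A$. So all these $b_i$ and $c_\Gamma$ vanish. The remaining curves $\Gamma$ have area zero. Pushing forward to $Y_0$ gives
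\[
\om=-t_0K+\sum_jt_jC_j
\]
for some real numbers $t_0,t_j$.

\step{Step 4: the coefficients are positive.}
Let $\psi$ be as in \eqref{eq:psi}, with $t_0(1+v)$ in place of $1+v$. As before, $\psi(z)=0$. By \eqref{eq:min}, for all large $R$ we have on $Y$
\[
\al=t_0D_0+\sum_jt_j\bE_j+\sum_{i\ge1}q_i\psi(p_i/q_i)\,D_i .
\]
The coefficients do not depend on $R$. Those of $P_R$ and $P_{R+1}$ are $O(x_R)$ and $O(x_{R+1})$, since $\psi$ is Lipschitz and vanishes at $z$. Let $\al^+$ be the sum of the terms with positive coefficients. By \eqref{eq:areas}, $\al\cdot\al^+=O(x_Rx_{R+1})$. Also $(\al^+)^2\ge\al\cdot\al^+\ge0$.

Some coefficient is positive, because $\al\cdot L>0$. Suppose that not all are. The configuration of the $D_i$ and $\bE_j$ is connected. So some fixed curve $\Gamma$ in it, with nonpositive coefficient, meets a curve with coefficient $a>0$ for all large $R$. For small fixed $\eps>0$, the class $\gamma=\al^++\eps\Gamma$ has $\gamma^2\ge2\eps a+\eps^2\Gamma^2>0$, uniformly in large $R$. Moreover, $\al\cdot\gamma=O(x_Rx_{R+1})$ and $\al^2=x_Rx_{R+1}$. As $R\to\infty$, this contradicts the Hodge index inequality $\al^2\gamma^2\le(\al\cdot\gamma)^2$.

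Thus $t_0>0$ and all $t_j>0$. Since the $\bE_j$ have area zero, $\om/t_0$ has the form \eqref{eq:princ}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHM} M.~Bertozzi, T.~Holm, E.~Maw, D.~McDuff, G.~Mwakyoma, A.~R.~Pires and M.~Weiler, \emph{Infinite staircases for Hirzebruch surfaces}, arXiv:2010.08567.

\bibitem{BS} J.~Birman and C.~Series, \emph{Geodesics with bounded intersection number on surfaces are sparsely distributed}, Topology 24 (1985).

\bibitem{CG} D.~Cristofaro-Gardiner, \emph{Symplectic embeddings from concave toric domains into convex ones}, J. Differential Geom. 112 (2019).

\bibitem{AADT} D.~Cristofaro-Gardiner, T.~Holm, A.~Mandini and A.~R.~Pires, \emph{On infinite staircases in toric symplectic four-manifolds}, arXiv:2004.13062.

\bibitem{CGMM} D.~Cristofaro-Gardiner, N.~Magill and D.~McDuff, \emph{Curvy points, the perimeter, and the complexity of convex toric domains}, arXiv:2506.23498.

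\bibitem{DHKRS} M.~Dumnicki, B.~Harbourne, A.~K\"uronya, J.~Ro\'e and T.~Szemberg, \emph{Very general monomial valuations of $\mathbb P^2$ and a Nagata type conjecture}, Comm. Anal. Geom. 25 (2017).

\bibitem{LL} T.-J.~Li and A.-K.~Liu, \emph{Uniqueness of symplectic canonical class, surface cone and symplectic cone of $4$-manifolds with $b^+=1$}, J. Differential Geom. 58 (2001).

\bibitem{Mag} N.~Magill, \emph{Full fillings at the accumulation point and triangular limits of almost toric diagrams}, arXiv:2611.10270.

\bibitem{MM} N.~Magill and D.~McDuff, \emph{Staircase symmetries in Hirzebruch surfaces}, arXiv:2106.09143.

\bibitem{MMW} N.~Magill, D.~McDuff and M.~Weiler, \emph{Staircase patterns in Hirzebruch surfaces}, arXiv:2203.06453.

\bibitem{MPW} N.~Magill, A.~R.~Pires and M.~Weiler, \emph{A classification of infinite staircases for Hirzebruch surfaces}, arXiv:2308.08065.

\bibitem{Mc} D.~McDuff, \emph{Symplectic embeddings of $4$-dimensional ellipsoids}, J. Topol. 2 (2009).

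\bibitem{ball} D.~McDuff and F.~Schlenk, \emph{The embedding capacity of $4$-dimensional symplectic ellipsoids}, Ann. of Math. 175 (2012).

\bibitem{McSi} D.~McDuff and K.~Siegel, \emph{Singular algebraic curves and infinite symplectic staircases}, arXiv:2404.14702.

\bibitem{Na} M.~Nagata, \emph{On rational surfaces II}, Mem. Coll. Sci. Univ. Kyoto Ser. A 33 (1960).

\bibitem{Or} S.~Orevkov, \emph{On rational cuspidal curves I}, Math. Ann. 324 (2002).

\bibitem{Sch} W.~M.~Schmidt, \emph{Diophantine Approximation}, Lecture Notes in Math. 785, Springer, 1980.

\bibitem{UZ} G.~Urz\'ua and J.~P.~Z\'u\~niga, \emph{Wahl singularities in degenerations of del Pezzo surfaces}, arXiv:2504.19929.

\bibitem{Usher} M.~Usher, \emph{Infinite staircases in the symplectic embedding problem for four-dimensional ellipsoids into polydisks}, arXiv:1801.06762.

\end{thebibliography}

\end{document}
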